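# Complete electromagnetic duality orbits of Einstein-Maxwell-scalar models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einstein-Maxwell-scalar (EMS) models are labelled by two coupling functions, $f(\phi)$ and $g(\phi)$. Constant duality transformations are known to map a solution of one model to solutions of other models with the same metric and scalar field. For a non-null Maxwell field and a non-constant scalar, we determine *all* solutions of *all* EMS models that share a given metric and scalar field, assuming nothing about the form of the map. Modulo the constant $SL(2,\mathbb R)$ dualities there are, locally, one, two or infinitely many. An explicit test distinguishes the three cases, and each of them occurs. The infinite families are obtained in closed form. For twisting solutions they enlarge the Möbius group to arbitrary reparametrisations of the projective line. For analytic, stationary, asymptotically flat, charged solutions we prove that extra dualities exist only in the static case. The metric and scalar field of a rotating charged black hole with scalar hair therefore fix both coupling functions, up to $SL(2,\mathbb R)$.

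## 1 Introduction

A duality rotation changes a Maxwell field without changing its energy-momentum tensor. Rainich, and later Misner and Wheeler, proved the converse in Einstein-Maxwell theory: the metric determines a non-null field up to one constant rotation [1,2] (see also [3]).

Scalar fields enrich the forward statement. Gaillard and Zumino showed that constant symplectic matrices act on the field strengths and on their scalar dependent couplings [4]. For one vector field the group is $SL(2,\mathbb R)$ [5], and a global formulation was given by Lazaroiu and Shahbazi [6]. Herdeiro and Oliveira [7] applied the $SO(2)$ subgroup to the EMS family

$$
\mathcal S=\frac1{4\pi}\int d^4x\sqrt{-{\bf g}}\left(\frac R4-\frac{f(\phi)}4F_{\mu\nu}F^{\mu\nu}+\frac{g(\phi)}4F_{\mu\nu}\tilde F^{\mu\nu}-\frac12\partial_\mu\phi\,\partial^\mu\phi\right),\tag{1}
$$

which contains the dilatonic, axionic and spontaneous scalarisation models [8]. They obtained closed, one parameter *duality orbits* of models and used them to generate solutions. They also noticed that a spherical electric solution survives any change of $g(\phi)$. This agrees with the fact that spherical solutions feel the couplings only through the black hole potential [9]. More recently, the symmetries of the stationary axisymmetric sector have been catalogued for dilatonic couplings [10].

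These works construct dualities. They leave open whether others exist, possibly nonlinear, non-local or valid only for particular solutions. Here we answer this question. We call a *dual* of a seed solution any solution with the same metric and scalar field,

$$
[{\bf g},F,\phi;f,g]\longrightarrow[{\bf g},F',\phi;f',g'] .\tag{2}
$$

Couplings are smooth, have $f,f'>0$, and are compared on the values taken by $\phi$. Two duals are in the same *class* if a constant $SL(2,\mathbb R)$ matrix relates them. The orbits of [7], and their extension by [4–6], lie within the class of the seed. We shall establish the following results, which to our knowledge are new.

1. **Local classification.** Where $F$ is non-null and $d\phi\neq0$, the classes correspond one-to-one to the solutions of three equations, (15), for one real function. Around each point of a dense open subset there are one, two or infinitely many classes. All three cases occur.
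2. **Universal dualities.** A model that supplies a dual for every local solution of another model is related to it, near each value of $\phi$, by a constant $SL(2,\mathbb R)$ matrix.
3. **Infinite orbits.** The infinite families are given by (19)-(20). For twisting seeds they come from an arbitrary local diffeomorphism into $\mathbb{RP}^1$, whose Schwarzian derivative labels the class.
4. **Rigidity of rotating solutions.** Consider an analytic, stationary, asymptotically flat solution with non-zero charge and non-constant scalar. It has a single class, unless $d\phi\wedge F=0$ in some duality frame. In that case it is static, and the only further freedom is to change $g(\phi)$ in that frame.

Section 2 derives these results and gives their precise hypotheses. Section 3 contains examples with one, infinitely many and exactly two classes. We conclude in section 4.

## 2 Electromagnetic duality in the EMS model

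### 2.1 Fields and equations of motion

The signature is $(-+++)$. A tilde denotes the Hodge dual, with $\widetilde{e^0\wedge e^1}=-e^2\wedge e^3$ in an oriented orthonormal frame. For 2-forms, $\langle A,B\rangle=\frac12A_{\mu\nu}B^{\mu\nu}$. A dot denotes $d/d\phi$, and primes label dual quantities. The equations following from (1) are

$$
dF=0=dK,\qquad K\equiv f\tilde F+gF,\tag{3}
$$

$$
\Box\phi=\tfrac12\dot f\langle F,F\rangle-\tfrac12\dot g\langle F,\tilde F\rangle,\tag{4}
$$

$$
R_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi+2f\left(F_{\mu\sigma}F_\nu{}^\sigma-\tfrac14{\bf g}_{\mu\nu}F_{\sigma\kappa}F^{\sigma\kappa}\right).\tag{5}
$$

### 2.2 Constitutive relations and constant dualities

Let $\tau=g+if$. The constitutive relation in (3) is equivalent to $K-i\tilde K=\tau(F-i\tilde F)$. Following the coset construction of [4], define

$$
V=\frac{e^{i\chi}}{\sqrt f}\begin{pmatrix}\tau\\1\end{pmatrix},\qquad \mathcal F=e^{-i\chi}\sqrt f\,(F-i\tilde F),\qquad \dot\chi=\frac{\dot g}{2f}.\tag{6}
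$$

Direct substitution gives

$$
\begin{pmatrix}K\\F\end{pmatrix}={\rm Re}(V\mathcal F),\qquad \det(V,\bar V)=2i,\qquad \dot V=p\bar V,\qquad p(\phi)\equiv\frac{i\dot\tau}{2f}e^{2i\chi}.\tag{7}
$$

Since $V$ and $\bar V$ are linearly independent, (3) and (4) become

$$
d\mathcal F=-\bar p\,d\phi\wedge\bar{\mathcal F},\qquad \Box\phi=-\tfrac12{\rm Re}\big(p\langle\mathcal F,\mathcal F\rangle\big).\tag{8}
$$

The last term of (5) depends only on the metric and on $\mathcal F$, and is blind to the phase of $\mathcal F$.

Every smooth complex function $p(\phi)$ arises from a model. Indeed, the linear equation $\dot V=p\bar V$ preserves $\det(V,\bar V)$. A solution with determinant $2i$ has the form (6), with $\tau=V_1/V_2$, and the absence of a term proportional to $V$ in $\dot V$ enforces $\dot\chi=\dot g/2f$.

Two such solutions with the same $p$ are related at one point by a unique $M\in SL(2,\mathbb R)$. Since $M$ is real, $V'=MV$ then holds everywhere. Keeping $p$ and $\mathcal F$ fixed, we recover the known constant dualities

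$$
\begin{pmatrix}K'\\F'\end{pmatrix}=M\begin{pmatrix}K\\F\end{pmatrix},\qquad \tau'=\frac{M_{11}\tau+M_{12}}{M_{21}\tau+M_{22}}.\tag{9}
$$

Rotation matrices give the orbits of [7]. Thus two duals are in the same class if and only if they have the same $p$ and $\mathcal F$, for a suitable choice of the integration constants in $\chi$.

### 2.3 General duality map

Consider a connected, simply connected region where $F$ is non-null. The canonical form of a non-null 2-form [1,2] gives

$$
\mathcal F=e^{i\alpha}Z,\qquad Z=\Omega-i\tilde\Omega,\qquad \Omega=\rho\,e^0\wedge e^1,\qquad\rho>0,\tag{10}
$$

where the angle $\alpha$ is the complexion. Let $\Pi$ be the reflection that equals $-1$ on the timelike principal plane $(01)$ and $+1$ on the spacelike one $(23)$. Equation (5) reads

$$
R_{\mu\nu}-2\partial_\mu\phi\,\partial_\nu\phi=\rho^2\Pi_{\mu\nu}.\tag{11}
$$

Hence $({\bf g},\phi)$ determines $\rho$, $\Pi$ and, up to a sign that can be absorbed in $\alpha$, the form $Z$. The Einstein equations of a dual say precisely that $\mathcal F'=e^{i\alpha'}Z$ for some function $\alpha'$.

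Introduce

$$
\xi=\Pi\,d\phi,\qquad w=pe^{2i\alpha}=a+ib,\tag{12}
$$

with $a,b$ real. Splitting a 1-form $v$ along the two principal planes shows that $v\wedge\bar Z=(\Pi v)\wedge Z$. It also shows that $v\wedge Z=0$ implies $v=0$, even for complex $v$. Using $\langle Z,Z\rangle=-2\rho^2$, equations (8) become

$$
dZ=-(i\,d\alpha+\bar w\,\xi)\wedge Z,\qquad \Box\phi=\rho^2a.\tag{13}
$$

The left sides are common to the seed and to all its duals. The remaining field equations of a dual are therefore equivalent to

$$
w'=w+i\lambda,\qquad d\alpha'=d\alpha+\lambda\,\xi,\tag{14}
$$

for a real function $\lambda$. By section 2.2, two duals are in the same class if and only if they have the same $\lambda$.

Two conditions restrict $\lambda$. First, $\lambda\xi$ must be closed. Second, $p'=w'e^{-2i\alpha'}$ must be a function of $\phi$, so that $d\phi\wedge(dw'-2iw'd\alpha')=0$. The seed obeys the same identity, and (14) gives

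$$
(dw'-2iw'd\alpha')-(dw-2iw\,d\alpha)=i(d\lambda-2a\lambda\xi)+2\lambda\big[d\alpha+(b+\lambda)\xi\big].
$$

Separating real and imaginary parts, we find

$$
d(\lambda\xi)=0,\tag{15a}
$$

$$
d\phi\wedge(d\lambda-2a\lambda\,\xi)=0,\tag{15b}
$$

$$
\lambda\;d\phi\wedge\big[d\alpha+(b+\lambda)\,\xi\big]=0.\tag{15c}
$$

Call the region *regular* if, in addition, $d\phi\neq0$ and the level sets of $\phi$ are connected. Every point where $F$ is non-null and $d\phi\ne0$ has regular neighbourhoods. On a regular region, (15) is also sufficient. Given a solution $\lambda$, equation (15a) provides $\alpha'$. Equations (15b,c) then make $p'=(w+i\lambda)e^{-2i\alpha'}$ a smooth function of $\phi$. Section 2.2 provides a model with this $p'$, and $\mathcal F'=e^{i\alpha'}Z$ solves its equations.

We have thus shown that, **on a regular region, the classes of duals correspond one-to-one to the smooth solutions of (15).** The class of the seed is $\lambda=0$.

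### 2.4 Number of classes

Since $\Pi^2=1$, the 2-form $d\phi\wedge\xi$ vanishes exactly where $\xi=\pm d\phi$, that is, where $\nabla\phi$ lies in a principal plane. We distinguish three types of regular region. By continuity, such regions cover a dense open subset of the set where $F$ is non-null and $d\phi\neq0$.

**(a) $d\phi\wedge\xi=0$ and $d\phi\wedge d\alpha=0$ throughout.** System (15) reduces to $d\phi\wedge d\lambda=0$. There is one class for each function $\lambda(\phi)$.

**(b) $d\phi\wedge\xi=0$ throughout and $d\phi\wedge d\alpha\neq0$ on a dense set.** Equation (15c) forces $\lambda=0$. There is one class.

**(c) $d\phi\wedge\xi\neq0$ throughout.** There are at most two classes. To see this, write (15b) as $d\lambda=2a\lambda\xi+\mu\,d\phi$. Then (15a) gives $\mu\,d\phi\wedge\xi=-\lambda\,d\xi$. Choose local vector fields with $(d\phi\wedge\xi)(X_1,X_2)=1$. It follows that

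$$
d\lambda=\lambda\,\big[2a\,\xi-d\xi(X_1,X_2)\,d\phi\big].
$$

Along any curve this is a linear homogeneous equation, so $\lambda$ vanishes either everywhere or nowhere. If it vanishes nowhere, (15c) becomes

$$
d\phi\wedge d\alpha=-(b+\lambda)\,d\phi\wedge\xi,\tag{16}
$$

which determines $\lambda$ algebraically. A second class exists if and only if (16) has a nowhere vanishing solution and this solution obeys (15a,b). Section 3.3 shows that this can happen. This proves result 1, apart from the examples.

For result 2, we construct a solution with a single class around any value $\phi_0$, in any model. Take initial data with spatial metric $\Psi(z)^4(dx^2+dy^2+dz^2)$, vanishing extrinsic curvature, $\phi=\phi_0$, normal derivative of $\phi$ equal to 1, and

$$
\sqrt{f(\phi_0)}\,({\bf E}+i{\bf B})=\Psi^{-6}e^{ix}\,\partial_z,\qquad -4\Psi_{zz}=\Psi^5+\Psi^{-3},\qquad \Psi(0)=1 .
$$

Both fields are divergence free and the momentum density vanishes. The equation for $\Psi$ is the Hamiltonian constraint, ${}^{(3)}R=2(1+\Psi^{-8})$. The couplings add only lower order terms to the Einstein-Maxwell-scalar evolution equations, so these data have a local development [11].

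On the initial slice, $\nabla\phi$ is normal to the slice and lies in the timelike principal plane, while $\alpha=\pm x+{\rm const}$. Hence $d\phi\wedge\xi=0$ and $d\phi\wedge d\alpha\neq0$ there. For any dual, continuity and (15c) then give $\lambda=0$ near a point of the slice. Since $d\phi\neq0$, relation (9) holds on an interval around $\phi_0$. This proves result 2. For analytic couplings, the same $M$ works on the whole interval of definition.

### 2.5 Infinite dimensional orbits

We now integrate case (a). Here $\alpha$ and $w$ are functions of $\phi$, so $-(i\,d\alpha+\bar w\xi)=(u+iv)\,d\phi$ with real $u(\phi)$ and $v(\phi)$. Let $\Sigma$ be whichever of $\Omega,\tilde\Omega$ obeys $d\phi\wedge\tilde\Sigma=0$. Then $\Sigma-i\tilde\Sigma$ equals $Z$ or $iZ$, and $d\phi\wedge\Sigma\neq0$. Equation (13) gives

$$
d\Sigma=u\,d\phi\wedge\Sigma,\qquad d\tilde\Sigma=-v\,d\phi\wedge\Sigma .
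$$

Define

$$
f_0=\exp\Big(2\int u\,d\phi\Big),\qquad g_0=\int vf_0\,d\phi,\qquad F_0=\frac{\Sigma}{\sqrt{f_0}},\tag{17}
$$

so that

$$
dF_0=0,\qquad d(f_0\tilde F_0)=-dg_0\wedge F_0,\qquad d\phi\wedge\tilde F_0=0.\tag{18}
$$

By (14), the complexion of any dual is a function of $\phi$. Consequently

$$
F'=P_1F_0+P_2f_0\tilde F_0,\qquad K'=Q_1F_0+Q_2f_0\tilde F_0,\qquad \tau'=\frac{Q_1+if_0Q_2}{P_1+if_0P_2},\tag{19}
$$

where $P_i,Q_i$ are real functions of $\phi$, and the last formula is the constitutive relation.

By (18), the Maxwell equations are $\dot P_1=\dot g_0P_2$ and $\dot Q_1=\dot g_0Q_2$. The Einstein equations require $f'|P_1+if_0P_2|^2=f_0$, and (19) gives $f'=f_0(P_1Q_2-Q_1P_2)/|P_1+if_0P_2|^2$. The scalar equation then holds automatically, because the first of (13) forces $a'=a$ when $\xi\neq0$. Hence **the duals are exactly the configurations (19) with**

$$
\dot P_1=\dot g_0P_2,\qquad \dot Q_1=\dot g_0Q_2,\qquad P_1Q_2-Q_1P_2=1.\tag{20}
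$$

In particular, $(f_0,g_0,F_0)$ is itself a dual. Two situations are of interest.

*No twist, $v\equiv0$.* Then $P_1=P$ and $Q_1=Q$ are constants, the charges. Eliminating $P_2$ and $Q_2$ leaves the single condition

$$
f'P^2+\frac{(Q-g'P)^2}{f'}=f_0(\phi).\tag{21}
$$

This is equality of the black hole potentials [9], obtained here without any spacetime symmetry.

*Twist, $v\neq0$.* We can use $s=g_0(\phi)$ as a coordinate. Then (20) says that $P_1=P(s)$ and $Q_1=Q(s)$ are any two functions with $PQ_s-QP_s=1$, and that $P_2=P_s$, $Q_2=Q_s$. The map from $(f_0,g_0,F_0)$ has the form (9), but with the field dependent matrix

$$
M(s)=\begin{pmatrix}Q_s&Q-sQ_s\\P_s&P-sP_s\end{pmatrix}.\tag{22}
$$

The dual couplings and field are

$$
f'=\frac{f_0}{P^2+f_0^2P_s^2},\qquad g'=\frac{PQ+f_0^2P_sQ_s}{P^2+f_0^2P_s^2},\qquad F'=PF_0+f_0P_s\tilde F_0.\tag{23}
$$

Up to an overall sign, such a pair is the same as an orientation preserving local diffeomorphism $h=Q/P$ into $\mathbb{RP}^1$, with $h_s=P^{-2}$. Both $P$ and $Q$ solve

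$$
y_{ss}+\mathcal U(s)\,y=0,\qquad \mathcal U=P_sQ_{ss}-Q_sP_{ss}=\tfrac12\{h,s\},\tag{24}
$$

where $\{h,s\}$ is the Schwarzian derivative. Two pairs are related by a constant matrix exactly when they have the same $\mathcal U$, so $\mathcal U$ labels the class. The matrix (22) is the Möbius map osculating $h$ at $s$, a classical object in hyperbolic geometry [12]. It is constant precisely when $h$ is itself a Möbius map. This establishes result 3.

### 2.6 Asymptotically flat solutions

Consider a connected spacetime containing an end $\mathbb R\times\{r>R\}$, on which ${\bf g},\phi,F$ are invariant under $k=\partial_t$. In Cartesian components, assume

$$
{\bf g}_{\mu\nu}\to\eta_{\mu\nu},\qquad \partial{\bf g}=O(r^{-2}),\qquad \partial\phi=O(r^{-2}),
$$

$$
F=\frac{q_e}{r^2}\,dt\wedge dr+q_m\sin\vartheta\,d\vartheta\wedge d\varphi+o(r^{-2}),\qquad (q_e,q_m)\neq(0,0).\tag{25}
$$

The fields of the seed and of the dual are taken to be analytic, and $\phi$ is non-constant. The couplings are analytic, with $f,f'>0$, on an open interval containing the range of $\phi$ and its limit $\phi_\infty$. We assume no axial symmetry, and no stationarity or fall-off for $F'$.

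Enlarging $R$ and choosing the constant in $\chi$, we can arrange that on the end $F$ is non-null and

$$
\Omega=qr^{-2}dt\wedge dr+o(r^{-2}),\qquad q>0,\qquad |\alpha|\le\pi/6.
$$

Let $X$ be the vector field in the timelike principal plane with $X(t)=0$ and $X(r)=1$. Then $X=\partial_r+o(1)$, and all its integral curves run to infinity.

A function whose differential is $O(r^{-2})$ has a limit at infinity, independent of direction and of $t$. If it is also constant along $X$, it is constant. As the end is simply connected, we obtain:

$(\ast)$ *A closed 1-form on the end that is $O(r^{-2})$ and annihilates $X$ vanishes.*

**Step 1: a second class forces $\xi=-d\phi$.** Put $\theta=\alpha'-\alpha$. By (14),

$$
\delta(\theta,\phi)\equiv p'(\phi)e^{2i\theta}-p(\phi)=i\lambda e^{-2i\alpha}.
$$

Thus $\lambda$ is bounded and $d\theta=\lambda\xi=O(r^{-2})$, so $\theta$ has a limit $\theta_\infty$. Since $\cos2\alpha\geq\frac12$, we have $\lambda=\Lambda(\delta)$, where

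$$
\Lambda(z)=\max\big\{-|z|,\ \min\{|z|,\,2\,{\rm Im}\,z\}\big\}
$$

is a Lipschitz function. Let $\Theta(\phi)$ solve $\dot\Theta=-\Lambda(\delta(\Theta,\phi))$ with $\Theta(\phi_\infty)=\theta_\infty$.

Because $\xi(X)=-X(\phi)$, we have $X(\theta)=-\Lambda(\delta(\theta,\phi))X(\phi)$. The difference $y=\theta-\Theta(\phi)$ therefore obeys $|X(y)|\le Cr^{-2}|y|$ and tends to zero at infinity. Along each integral curve, Grönwall's inequality gives $|y(r_1)|\le e^{C/r_1}|y(r_2)|$ for $r_2>r_1$. Letting $r_2\to\infty$ yields $y=0$. Then $\lambda\xi=d\theta=\dot\Theta\,d\phi=-\lambda\,d\phi$, that is,

$$
\theta=\Theta(\phi),\qquad \lambda\,(\xi+d\phi)=0.
$$

If $\lambda\equiv0$ on the end, (9) holds there and, by analyticity, everywhere. Otherwise $\lambda\neq0$ on an open set. Analyticity and (15c) then give, on the whole end,

$$
\xi=-d\phi,\qquad d\phi\wedge d\alpha=0.\tag{26}
$$

We assume (26) from now on.

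**Step 2: the field is electric in some duality frame.** Let $\psi=d\alpha+b\,d\phi$. Since $d\phi\ne0$ on a dense set, (26) implies $d\phi\wedge\Omega=0=\psi\wedge\Omega$. Equation (13) becomes

$$
d\Omega=-\psi\wedge\tilde\Omega,\qquad d\tilde\Omega=a\,d\phi\wedge\tilde\Omega.\tag{27}
$$

By (26), $a\,d\phi$ is closed. Write $a\,d\phi=d\sigma$, with $\sigma\to0$ at infinity. Then $N=e^{-\sigma}\tilde\Omega$ is closed and stationary. The 1-form $i_kN$ is closed, is $O(r^{-2})$ and annihilates $X$, so it vanishes by $(\ast)$. Hence $k$ lies in the timelike principal plane.

Now (27) and $\psi(k)=0$ show that $i_k\Omega$ is closed. Identifying $k$ with its 1-form, we may write

$$
i_k\Omega=d\Phi,\qquad \Omega=\hat k\wedge d\Phi,\qquad \hat k=\frac{k}{k_\mu k^\mu}.
$$

Since $d\Phi=qr^{-2}dr+o(r^{-2})$, the level sets of $\Phi$ in a time slice foliate a neighbourhood of infinity by spheres. The pull-back of $\Omega$ to these spheres vanishes. Contracting $d\phi\wedge\Omega=0=\psi\wedge\Omega$ with $k$ shows that $\phi$, $\alpha$ and $\sigma$ are constant on each sphere.

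From (7) and (10),

$$
\begin{pmatrix}K\\F\end{pmatrix}={\rm Re}(Ve^{i\alpha})\,\Omega+{\bf c}\,N,\qquad {\bf c}=e^{\sigma}\,{\rm Im}(Ve^{i\alpha})\neq0.
$$

The flux of the left side through a sphere is ${\bf c}\oint N$. Both this flux and $\oint N=\pm4\pi q$ are independent of the sphere. Hence ${\bf c}$ is constant near infinity, and so on the whole end.

A constant duality (9) brings ${\bf c}$ to $(1,0)^T$. In that frame $V_2e^{i\alpha}$ is real and $fV_2e^{i\alpha}=e^{-\sigma}$. As $|V_2|=f^{-1/2}$, this means

$$
f=e^{-2\sigma},\qquad F=e^{\sigma}\Omega.\tag{28}
$$

In particular $d\phi\wedge F=0$, which extends to the whole spacetime by analyticity.

**Step 3: the solution is static.** From (28), $dF=0$ and $d\sigma\wedge\Omega=0$ we get $d\Omega=0$, that is, $d\hat k\wedge d\Phi=0$. The twist 1-form $\varpi=*(k\wedge dk)$ is therefore orthogonal to $\nabla\Phi$, as well as to $k$. These two vectors span the timelike principal plane, so $\varpi(X)=0$.

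For a Killing field, $d\varpi$ is a constant multiple of $*(k\wedge{\rm Ric}(k))$ [13]. By (11), ${\rm Ric}(k)=-\rho^2k$, so $\varpi$ is closed. It is $O(r^{-2})$ by (25), and $(\ast)$ gives $\varpi=0$. Thus $k$ is hypersurface orthogonal on the end, and hence wherever it extends analytically.

**Step 4: the list of duals.** The quantities $\Omega$, $\sigma$ and $N$ are common to all duals, and $\alpha'=\alpha+\Theta(\phi)$ is constant on the same spheres. The flux argument therefore brings every dual to the form (28). After constant dualities, $f'=f$ and $F'=F$, and only $g$ can differ.

Conversely, suppose $d\phi\wedge F=0$ in some frame. Then also $\langle F,\tilde F\rangle=0$, and $g$ drops out of (3)-(5). A matrix (9) that fixes $F$ can only shift $g$ by a constant. The classes are thus labelled by the function $g$, modulo constants. This proves result 4.

## 3 Examples of duality orbits

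### 3.1 Static and rotating dilatonic black holes

The electric Gibbons-Maeda-Garfinkle-Horowitz-Strominger black hole [14], with $f=e^{-2\phi}$, $g=0$ and charge $Q_*$, is of type (a) without twist. We may take $F_0=\sin\vartheta\,d\vartheta\wedge d\varphi$ and $f_0=Q_*^2e^{2\phi}$. By (21), a model admits this metric and scalar field if and only if

$$
f'P^2+\frac{(Q-g'P)^2}{f'}=Q_*^2e^{2\phi}
$$

for some constants $P,Q$. The dyon of [7] is the member with $f'=1/\cosh2\phi$, $g'=-\tanh2\phi$ and $P=Q=Q_*/\sqrt2$.

Rotation removes this functional freedom. The charged rotating Kaluza-Klein black hole [15], with $f=e^{-2\sqrt3\phi}$, satisfies the hypotheses of section 2.6 and is not static. For any non-zero spin and charge, the only models that admit it, within the analytic setting of that section, are the Möbius images of $\tau=ie^{-2\sqrt3\phi}$. The analogous conclusion holds for any rotating scalarised black hole satisfying those hypotheses, even if it is not known in closed form.

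### 3.2 A NUT wormhole common to axionic, dilatonic and minimally coupled models

This example and the next use the same ansatz. Let $\gamma$ be a Riemannian 3-metric with Hodge operator $\star$, and let $H,Y$ be harmonic functions with $\nabla H\cdot\nabla Y=0$. For a constant $\kappa\neq0$, set

$$
ds^2=-(dt+\omega)^2+\gamma,\qquad d\omega=-\star dH,\qquad F_0=\frac{\star dH}{\sqrt2},\qquad \phi=\frac H\kappa+Y.\tag{29}
$$

Then $\tilde F_0=(dt+\omega)\wedge dH/\sqrt2$, so

$$
dF_0=0,\qquad d\tilde F_0=-dH\wedge F_0=-\kappa\,d\phi\wedge F_0.\tag{30}
$$

Moreover $\Box\phi=0=\langle F_0,\tilde F_0\rangle$. Equations (3) and (4) therefore hold for the axionic model $f=1$, $g=\kappa\phi$.

In a frame with $e^0=dt+\omega$, the Ricci tensor is

$$
R_{00}=\tfrac12|\nabla H|^2,\qquad R_{0i}=0,\qquad R_{ij}=R_{ij}(\gamma)+\tfrac12\big(|\nabla H|^2\gamma_{ij}-\partial_iH\partial_jH\big).
$$

Here $\rho^2=\frac12|\nabla H|^2$ and $e^1\propto dH$, so (11) reduces to

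$$
R_{ij}(\gamma)=2\partial_i\phi\,\partial_j\phi-\tfrac12\partial_iH\,\partial_jH.\tag{31}
$$

Take $Y=0$, $\kappa>2$ and

$$
\gamma=dr^2+(r^2+r_0^2)(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),
$$

$$
H=\frac{2\kappa}{\sqrt{\kappa^2-4}}\arctan\frac r{r_0},\qquad \omega=\frac{2\kappa r_0}{\sqrt{\kappa^2-4}}\cos\vartheta\,d\varphi .
$$

The only non-zero Ricci component of $\gamma$ is $R_{rr}=-2r_0^2/(r^2+r_0^2)^2$, and (31) holds. This is a wormhole with NUT charge, which places it outside the hypotheses of section 2.6. For $\kappa\to\infty$ it becomes an Einstein-Maxwell wormhole of [16]. Dilatonic solutions with constant ${\bf g}_{tt}$, built from a harmonic function, are also known [17]. Our point is that this one geometry solves a whole functional family of models.

By (30), the solution is of twisting type (a), with $f_0=1$ and $s=\kappa\phi$. Every choice of $\mathcal U(s)$ gives a different class of models, through (23). Three choices are:

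| $\mathcal U$ | $(P,Q)$ | $f'$ | $g'$ | $F'$ |
|---|---|---|---|---|
| $0$ | $(1,\ s)$ | $1$ | $\kappa\phi$ | $F_0$ |
| $1$ | $(\cos s,\ \sin s)$ | $1$ | $0$ | $\cos s\,F_0-\sin s\,\tilde F_0$ |
| $-1$ | $(e^{s},\,-e^{-s})/\sqrt2$ | $e^{-2\kappa\phi}$ | $0$ | $e^s(F_0+\tilde F_0)/\sqrt2$ |

No constant duality connects any two of these. The minimally coupled model is a fixed point of the rotations of [7]. On this solution it is nevertheless dual to both an axionic and a dilatonic model.

### 3.3 A solution with exactly two classes

In (29), take $x>0$, non-zero constants $m,n$, and

$$
\gamma=e^{2\nu}(dx^2+dy^2)+x^2dz^2,\qquad H=\kappa m\ln x,\qquad Y=ny,\qquad \omega=-\kappa m\,y\,dz,
$$

$$
\nu=m^2\Big(1-\frac{\kappa^2}4\Big)\ln x+2mn\,y-\frac12n^2x^2.\tag{32}
$$

The non-zero Ricci components of $\gamma$ are

$$
R_{xx}=-\nu_{xx}-\nu_{yy}+\frac{\nu_x}x=\frac{m^2(4-\kappa^2)}{2x^2},
$$

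$$
R_{yy}=-\nu_{xx}-\nu_{yy}-\frac{\nu_x}x=2n^2,\qquad R_{xy}=\frac{\nu_y}x=\frac{2mn}x.
$$

These agree with (31), so we have a solution of the axionic model. The metric is a scalar dressing, in the manner of [18], of a family containing the McLenaghan-Tariq-Tupper spacetime [19].

Now $\xi=dY-dH/\kappa$, so $d\phi\wedge\xi=2\,dH\wedge dY/\kappa\neq0$ and we are in case (c). From (6), (7) and (12),

$$
p=\frac{i\kappa}2e^{i\kappa\phi},\qquad \alpha=-\frac{\kappa\phi+\pi}2,\qquad a=0,\qquad b=-\frac\kappa2.
$$

Equation (16) gives $\lambda=\kappa/2$. This obeys (15a,b), because $\xi$ is closed and $a=0$. The second class has $p'=0$ and is represented by

$$
f'=1,\qquad g'=0,\qquad F'=\cos H\,F_0-\sin H\,\tilde F_0.\tag{33}
$$

One can check directly from (30) that $dF'=0=d\tilde F'$.

The metric and scalar field (32) therefore have **exactly two** classes of duals, one axionic and one minimally coupled. The rotation angle $H$ in (33) is not a function of $\phi$, so no matrix $M(\phi)$ produces this duality. For $n=0$ the solution is of type (a) and belongs to all the models (23). Switching on $n$ eliminates all but two classes, and in particular eliminates the dilatonic one.

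## 4 Conclusions

We have extended the Rainich-Misner-Wheeler uniqueness theorem to the whole EMS family, with the coupling functions themselves among the unknowns. The duality orbits of [7] belong to the constant $SL(2,\mathbb R)$ action, which is the only duality valid for all solutions. Individual solutions can have more duals in two ways: through a family with one free function, or through a single isolated partner.

For analytic, stationary, asymptotically flat, charged solutions, isolated partners never occur and the functional freedom requires staticity. A spherical hairy black hole fixes only one combination of $f$ and $g$. A rotating one fixes both, up to a constant Möbius transformation.

The analysis is classical and ignores charge quantisation. The local classification excludes null Maxwell fields and points where $d\phi=0$. We have also given a test for the existence of an isolated partner, but not a list of all spacetimes that pass it. Finding this list, and treating several vector fields, are natural next steps.

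## References

[1] G. Y. Rainich, Trans. Amer. Math. Soc. **27** (1925) 106.

[2] C. W. Misner and J. A. Wheeler, Annals Phys. **2** (1957) 525.

[3] D. S. Krongos and C. G. Torre, arXiv:1503.06311.

[4] M. K. Gaillard and B. Zumino, Nucl. Phys. B **193** (1981) 221.

[5] G. W. Gibbons and D. A. Rasheed, Phys. Lett. B **365** (1996) 46.

[6] C. I. Lazaroiu and C. S. Shahbazi, arXiv:1609.05872.

[7] C. A. R. Herdeiro and J. M. S. Oliveira, *Electromagnetic dual Einstein-Maxwell-scalar models*, arXiv:2005.05354.

[8] C. A. R. Herdeiro, E. Radu, N. Sanchis-Gual and J. A. Font, Phys. Rev. Lett. **121** (2018) 101102.

[9] S. Ferrara, G. W. Gibbons and R. Kallosh, Nucl. Phys. B **500** (1997) 75.

[10] L. Bixano and T. Matos, arXiv:2605.17843.

[11] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press (2009).

[12] C. L. Epstein, *Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space*, preprint (1984); W. P. Thurston, *Zippers and univalent functions*, in *The Bieberbach Conjecture*, AMS (1986).

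[13] R. M. Wald, *General Relativity*, University of Chicago Press (1984), chapter 7.

[14] G. W. Gibbons and K. Maeda, Nucl. Phys. B **298** (1988) 741; D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. D **43** (1991) 3140.

[15] V. P. Frolov, A. I. Zelnikov and U. Bleyer, Annalen Phys. **44** (1987) 371.

[16] G. Clément, D. Gal'tsov and M. Guenouche, Phys. Rev. D **93** (2016) 024048.

[17] T. Matos, Gen. Rel. Grav. **42** (2010) 1969; L. Bixano and T. Matos, arXiv:2603.26073.

[18] A. Eriş and M. Gürses, J. Math. Phys. **18** (1977) 1303.

[19] R. G. McLenaghan and N. Tariq, J. Math. Phys. **16** (1975) 2306; N. Tariq and B. O. J. Tupper, Gen. Rel. Grav. **6** (1975) 345.
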